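# Optimal Quantum Measurement Cooling in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unread quantum measurement can pump heat from a cold bath to a hot one. We find the largest heat that it can pump per cycle, for working substances of any finite dimension and over all measurements without feedback, projective or not. The optimum is the squared length of the shortest vector obeying one linear inequality for each population inversion. It is attained by an explicit measurement on unevenly weighted two-level superpositions, and it fixes the whole trade-off between cooling and efficiency. Contrary to earlier claims, Bell-pair bases need not be optimal, and measurements are not limited to half the performance of unitary driving. For $N$ levels the ratio of the two lies between $1/N$ and $1-1/N$, and both limits are sharp. Projective measurements come within a fraction $5/(4m)$ of the optimum, whatever $N$ is, if they may also act on an idle $m$-level system.

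*Introduction.—* A quantum measurement changes the energy of the system it acts on, and can therefore power a thermal machine [1,2]. Buffoni *et al.* [3] showed that it can power a refrigerator even if its outcome is never read, and named this quantum measurement cooling (QMC). For two qubits they found that the singlet-triplet basis is the best one, and that it moves half as much heat as the best unitary gate. For two qudits they concluded that the best basis still consists of product states and balanced pairs $(|a,b\rangle\pm|c,d\rangle)/\sqrt2$.

Solfanelli *et al.* [4] extended this conclusion to all stationary states. They called the largest energy extractable by a projective measurement the metrotropy, and stated that it is at most half the ergotropy, the largest energy extractable by a unitary [5]. Generalized measurements have since been used to improve four-stroke engines [6]. Koshihara and Yuasa [7] proved that no such measurement can beat the ergotropy without feedback, and asked for the tight bound.

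Here we obtain the tight bound for every stationary state, and with it the optimal QMC cycle in any dimension. The two-qubit optimum of Ref. [3] turns out to hold among all generalized measurements. The higher-dimensional claims of Refs. [3,4] are false, even for projective measurements, and we replace them with sharp inequalities.

*The model.—* We take the two-stroke engine of Ref. [3] and give its two parts arbitrary finite dimensions. Part $n=1,2$ has Hamiltonian $H_n$ and starts in equilibrium with a bath at inverse temperature $\beta_n$, with $0<\beta_1<\beta_2$:

$$\rho=\frac{e^{-\beta_1H_1}}{Z_1}\otimes\frac{e^{-\beta_2H_2}}{Z_2}.\tag{1}$$

The first stroke is a measurement with any finite number of outcomes,

$$\rho'=\sum_kK_k\rho K_k,\qquad K_k\ge0,\qquad\sum_kK_k^2=\mathbb 1.\tag{2}$$

A general Kraus operator is a positive operator followed by a unitary, which represents feedback or driving. Equation (2) is what remains without that unitary, and is called a bare measurement [7,8]. It includes all projective measurements.

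In the second stroke the parts thermalize, and bath $n$ receives the heat $\langle\Delta E_n\rangle=\mathrm{Tr}\,H_n(\rho'-\rho)$. The apparatus supplies $\langle\Delta E\rangle=\langle\Delta E_1\rangle+\langle\Delta E_2\rangle$. The map (2) is unital, so $\beta_1\langle\Delta E_1\rangle+\beta_2\langle\Delta E_2\rangle\ge0$ [3]. The machine is thus a refrigerator whenever $\langle\Delta E_2\rangle<0$, with efficiency $-\langle\Delta E_2\rangle/\langle\Delta E\rangle$.

We maximize the *yield* $Y=\mathrm{Tr}\,G(\rho-\rho')$ of an observable $G$. For $G=H_2$ this is the heat taken from the cold bath. For $G=H=H_1+H_2$ it is the extracted energy. The general results below need only $[\rho,G]=0$.

Let $|i\rangle$ be a common eigenbasis of the $N\ge2$ levels, with eigenvalues $g_i$ of $G$ and $p_i$ of $\rho$. The transition matrix $P_{ij}=\sum_k|\langle i|K_k|j\rangle|^2$ is symmetric and doubly stochastic. Hence, as in Ref. [2],

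$$Y=g^T(\mathbb 1-P)\,p=\sum_{i<j}P_{ij}w_{ij},\qquad w_{ij}=(g_i-g_j)(p_i-p_j).\tag{3}$$

We write $i\succ j$, and call the pair *inverted*, if $g_i>g_j$ and $p_i>p_j$. Inverted pairs are exactly those with $w_{ij}>0$, and for them we set $\tau_{ij}=\sqrt{w_{ij}}$.

Four optimal yields will be compared:

- $\mathcal W$, over unitaries $\rho'=U\rho U^\dagger$ (the ergotropy);
- $\mathcal M$, over bare measurements;
- $\mathcal M_{\rm proj}$, over projective measurements (the metrotropy);
- $\mathcal M_{\rm pair}$, over *pair bases*, made of eigenstates $|l\rangle$ and of vectors $(|i\rangle\pm|j\rangle)/\sqrt2$ on disjoint pairs of levels.

A pair basis yields $\frac12\sum w_{ij}$, summed over its pairs. The claim of Refs. [3,4] is that $\mathcal M_{\rm proj}=\mathcal M_{\rm pair}\le\mathcal W/2$.

*Results.—* Our first main result is the exact optimum:

$$\boxed{\;\mathcal M=\min\Big\{\sum_is_i^2\;:\;s\in\mathbb R^N,\ \ s_i-s_j\ge\tau_{ij}\ \text{ for all }i\succ j\Big\}.\;}\tag{4}$$

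A search over measurements of unbounded size is thereby reduced to a convex quadratic program in $N$ real variables. Its solution also gives an optimal measurement. This has at most $2N-2$ outcomes, and its operators are proportional to projectors on eigenstates and on the vectors

$$|\psi_{ij}^\pm\rangle=\frac{\sqrt{|s_j|}\,|i\rangle\pm\sqrt{|s_i|}\,|j\rangle}{\sqrt{|s_i|+|s_j|}}.\tag{5}$$

Unlike in a pair basis, the superpositions may be uneven, and one level may have several partners. Replacing $G$ by $-G$ gives the largest energy that a measurement can inject, so Eq. (4) answers the question of Ref. [7] for stationary states.

Applied to $G=\lambda_1H_1+\lambda_2H_2$, Eq. (4) determines all attainable pairs of heats. In particular, the largest heat that can be taken from the cold bath at efficiency at least $\eta$ is

$$Q(\eta)=\inf_{\nu\ge0}\mathcal M\big[H_2+\nu(H_2+\eta H)\big],\tag{6}$$

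where the bracket specifies $G$. The proofs are in Appendix A.

Part of this problem has a classical counterpart. If all operators have rank one, $K_k=\sqrt{\mu_k}|\psi_k\rangle\langle\psi_k|$, then $\mathrm{Tr}\,G\rho'=\sum_k\mu_k\langle\psi_k|G|\psi_k\rangle\langle\psi_k|\rho|\psi_k\rangle$ is a weighted sum of products of two means. Up to a sign, this is the objective of the information disclosure problem of Rayo and Segal [9], who found that optimal signals generically pool at most two states. Its duality theory was developed in Refs. [10–12], and the dual constraint of Kramkov and Xu [11] amounts to $|s_i|+|s_j|\ge\tau_{ij}$. The rank-one case of Eq. (4) is thus a reformulation of that duality. For operators of higher rank the objective is no longer of this form. It is the signed constraint in Eq. (4) that lets us bound them all.

Our second main result compares measuring with driving (Appendix B):

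$$\frac{\mathcal W}{N}\le\mathcal M\le\Big(1-\frac1N\Big)\mathcal W,\qquad\frac{\mathcal W}{2N-2}\le\mathcal M_{\rm proj}\le\Big(1-\frac1N\Big)\mathcal W,\tag{7}$$

$$\mathcal M_{\rm pair}\le\mathcal M_{\rm proj}\le\mathcal M\le2\Big(1-\frac1N\Big)\mathcal M_{\rm pair}.\tag{8}$$

For every $N$, none of these constants can be improved over commuting pairs $(\rho,G)$. The universal factor $1/2$ is special to $N=2$.

Thirdly, projective measurements nearly reach the optimum if they may also act on a *spectator*. This is an $m$-level system with zero Hamiltonian, in the state $\mathbb 1/m$. Let $\mathcal M_m$ be the best projective yield for $\rho\otimes\mathbb 1/m$ and $G\otimes\mathbb 1$, so that $\mathcal M_1=\mathcal M_{\rm proj}$. Then

$$\Big(1-\frac5{4m}\Big)\mathcal M\le\mathcal M_m\le\mathcal M.\tag{9}$$

The bound is independent of $N$, and $5/(4m)$ cannot be replaced by anything below $1/(m+1)$ (Appendix C). Without a spectator, and under a mild condition on the spectrum, a projective measurement attains $\mathcal M$ only when a pair basis does (Appendix D).

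The differences appear already in the smallest engine beyond two qubits. Take a hot qutrit and a cold qubit, with levels $|a,b\rangle$, $a=0,1,2$, $b=0,1$, and let $G=H_2$. Suppose the only inverted pairs are $|0,1\rangle\succ|1,0\rangle$ and $|0,1\rangle\succ|2,0\rangle$, with weights $w_1$ and $w_2$ satisfying $w_2/3<w_1<w_2$. Then $\mathcal W=w_2$, and

$$\mathcal M_{\rm pair}=\frac{w_2}2\;<\;\frac{w_2}2+\frac{(3w_1-w_2)^2}{24w_1}\;\le\;\mathcal M_{\rm proj}\;<\;\mathcal M=\frac{w_2}2+\frac{(2\sqrt{w_1}-\sqrt{w_2})^2}6.\tag{10}$$

So a projective measurement beats every pair basis, and a generalized measurement beats every projective one.

The gain can be large. For a hot $d$-level system with degenerate excited states and a cold qubit, a projective measurement removes $1-1/d$ of the heat removed by the best unitary, at the same efficiency. Pair bases fail also for two equally spaced qutrits, the case examined numerically in Ref. [3]. These examples are derived in Appendix E.

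*Considerations about the experimental realization.—* Any projective measurement can be performed as proposed in Ref. [3]: rotate the desired basis into the energy basis, measure, and rotate back. The basis behind the projective lower bound in Eq. (10) needs just one more two-level rotation than a pair basis. The bases behind Eq. (9) consist of discrete Fourier transforms on disjoint groups of levels. The spectator needs no cooling, since $\mathbb 1/m$ is its equilibrium state at every temperature, and it carries no energy to either bath. Seven spectator qubits bring any working substance within 1% of the optimum. As in Ref. [3], the cost of operating the apparatus itself is not counted.

*Conclusions.—* We have determined the optimum of QMC over all bare measurements and in all finite dimensions, together with a measurement that attains it. Depending on the spectrum, measuring can be almost as effective as driving or $N$ times less effective. Equation (4) is also the limit of projective QMC as an idle degeneracy grows. We have not found a general formula for $\mathcal M_{\rm proj}$ without a spectator, which Eq. (8) fixes only within a factor of two. The optimum for non-stationary states also remains open.

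## Appendix A: Optimal measurement

The constraints in Eq. (4) can be met: in any unit of energy, $s_i=(g_i+p_i)/2$ satisfies them by the inequality of arithmetic and geometric means. They define a closed convex set, so the minimizer is unique. From now on $s$ denotes this minimizer, and $r_i=|s_i|$.

**Statement 1.** *If $[\rho,G]=0$, then $\mathcal M=\|s\|^2$. The optimum is attained by a rank-one measurement with at most $2N-2$ outcomes, for which $\rho'$ is diagonal in the basis $\{|i\rangle\}$.*

**Statement 2.** *For the state (1), a pair $x=(\langle\Delta E_1\rangle,\langle\Delta E_2\rangle)$ is attained by a bare measurement if and only if*

$$-\lambda_1x_1-\lambda_2x_2\le\mathcal M[\lambda_1H_1+\lambda_2H_2]\quad\text{for all real }\lambda_1,\lambda_2.$$

*The maximum of $-x_2$ under the condition $-x_2\ge\eta(x_1+x_2)$ is given by Eq. (6).*

### Proof of Statement 1

*Upper bound.* The matrix $P$ is positive semidefinite. Indeed, for a real vector $x$ and $X=\sum_ix_i|i\rangle\langle i|$,

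$$x^TPx=\sum_k\mathrm{Tr}\,K_kXK_kX=\sum_k\mathrm{Tr}\big(K_k^{1/2}XK_k^{1/2}\big)^2\ge0.\tag{A1}$$

Moreover $w_{ij}\le(s_i-s_j)^2$ for every pair. For inverted pairs this is the constraint, and for the others $w_{ij}\le0$. Therefore

$$Y\le\sum_{i<j}P_{ij}(s_i-s_j)^2=\|s\|^2-s^TPs\le\|s\|^2.\tag{A2}$$

*Structure of the minimizer.* The constraints are linear, so the Karush-Kuhn-Tucker conditions hold [13]. There are multipliers $f_{ij}\ge0$, defined for $i\succ j$ and vanishing unless $s_i-s_j=\tau_{ij}$, such that

$$s_l=\sum_{j:\,l\succ j}f_{lj}-\sum_{i:\,i\succ l}f_{il}.\tag{A3}$$

We regard $f_{ij}$ as a flow from $i$ to $j$. Among all such multipliers, choose one with the smallest $\sum f_{ij}$.

Suppose that $f_{ij}>0$ and $f_{jl}>0$ for some levels $i,j,l$. Then $i\succ l$, and the Cauchy-Schwarz inequality gives

$$\tau_{il}=\sqrt{[(g_i-g_j)+(g_j-g_l)]\,[(p_i-p_j)+(p_j-p_l)]}\ \ge\ \tau_{ij}+\tau_{jl}=s_i-s_l.$$

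The constraint for $(i,l)$ is the reverse inequality, so it is saturated. We may then subtract a small $\epsilon$ from $f_{ij}$ and $f_{jl}$ and add it to $f_{il}$. This preserves Eq. (A3) and lowers $\sum f_{ij}$, a contradiction.

Hence no level has both inflow and outflow. The graph of pairs with $f_{ij}>0$ is bipartite, and each edge joins a level with $s_i>0$ to one with $s_j<0$. If the graph has a cycle, the cycle has even length. Adding and subtracting $\epsilon$ alternately along it preserves Eq. (A3), and we can increase $\epsilon$ until an edge disappears. Repeating this, we obtain a forest $F$ with

$$\sum_{e\ni v}f_e=r_v\ \text{ for every level }v,\qquad\tau_e=r_i+r_j\ \text{ for every }e=\{i,j\}\in F.\tag{A4}$$

*Attainment.* To each edge $e=\{i,j\}$ of $F$ assign the two operators

$$K_e^\pm=\sqrt{\mu_e}\,|\psi_{ij}^\pm\rangle\langle\psi_{ij}^\pm|,\qquad\mu_e=\frac{f_e}2\Big(\frac1{r_i}+\frac1{r_j}\Big),\tag{A5}$$

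with the vectors of Eq. (5). To each level with $s_l=0$ assign $|l\rangle\langle l|$. Since

$$(K_e^+)^2+(K_e^-)^2=\frac{f_e}{r_i}|i\rangle\langle i|+\frac{f_e}{r_j}|j\rangle\langle j|,$$

Eq. (A4) shows that the squares of all the operators sum to $\mathbb 1$. The off-diagonal entries of $P$ vanish except on edges, where

$$P_{ij}=\frac{2\mu_e\,r_ir_j}{(r_i+r_j)^2}=\frac{f_e}{\tau_e}.$$

Consequently

$$Y=\sum_ef_e\tau_e=\sum_{e=\{i,j\}}f_e(r_i+r_j)=\sum_vr_v^2=\|s\|^2.$$

The outcomes $\pm$ are equally likely and have opposite coherences, so $\rho'$ is diagonal. If $n\ge2$ levels have $s_v\neq0$, then $F$ has at most $n-1$ edges, and there are at most $2(n-1)+N-n\le2N-2$ outcomes. Otherwise $s=0$ and there are $N\le2N-2$ outcomes. ∎

### Proof of Statement 2

Write each nonzero operator as $K_k=\sqrt{c_k}\,R_k$, with $R_k\ge0$ and $\mathrm{Tr}\,R_k^2=N$. Then $\sum_kc_k=1$. The triples

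$$(R^2,\ \mathrm{Tr}\,H_1R\rho R,\ \mathrm{Tr}\,H_2R\rho R),\qquad R\ge0,\quad\mathrm{Tr}\,R^2=N,$$

form a compact set in a finite-dimensional space, so their convex hull is compact. Bare measurements give exactly the points of this hull whose first entry is $\mathbb 1$.

The attainable set of heats is therefore compact and convex. It is the intersection of its supporting half-planes, which Statement 1 provides. The constrained maximum equals

$$\max_x\inf_{\nu\ge0}\big\{-x_2-\nu[x_2+\eta(x_1+x_2)]\big\}.$$

The expression is affine in $x$ and in $\nu$, and $x$ ranges over a compact convex set. The minimax theorem [14] allows us to exchange the two operations, which gives Eq. (6). ∎

## Appendix B: Comparison with unitary driving

A projector $\Pi$ can be split along the eigenvectors of $\Pi\rho\Pi$ without changing $\rho'$. Projective measurements may thus be taken to be of rank one, and their optimum is attained by compactness. We also use $\mathcal W=\max_Dg^T(\mathbb 1-D)p$, where $D$ ranges over doubly stochastic matrices. This maximum is attained by the permutation that orders the populations oppositely to the $g_i$ [5,15].

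**Statement 3.** *Equations (7) and (8) hold whenever $[\rho,G]=0$. For each $N$, none of their constants can be improved.*

### Proof of Statement 3

*Upper bounds in Eq. (7).* The uniform vector is an eigenvector of $P$ with eigenvalue 1, and all other eigenvalues are non-negative by Eq. (A1). The spectral decomposition then gives $P_{ii}\ge1/N$. Hence

$$P=\frac1N\mathbb 1+\Big(1-\frac1N\Big)D\tag{B1}$$

with $D$ doubly stochastic, and $Y\le(1-1/N)\mathcal W$.

*Equation (8).* Only the last inequality needs proof. Apply Eq. (B1) to the measurement (A5). The block of $D$ with rows $\{i:s_i>0\}$ and columns $\{j:s_j<0\}$ has row and column sums at most 1. Such a matrix is a convex combination of 0-1 matrices with at most one nonzero entry in each row and column [15]. Each of these selects disjoint pairs, whose weights sum to at most $2\mathcal M_{\rm pair}$. The block contains all edges of $F$, so $\mathcal M\le2(1-1/N)\mathcal M_{\rm pair}$.

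*Lower bounds in Eq. (7).* Shift $G$ so that all $g_i\ge0$. For $x,y>0$ let

$$n_+=\#\{i:g_i>x,\ p_i>y\},\qquad n_-=\#\{i:g_i\le x,\ p_i\le y\}.$$

Then $\sum_ig_ip_i=\iint n_+\,dx\,dy$. After the optimal permutation, the sets $\{g>x\}$ and $\{p>y\}$ overlap as little as their sizes allow. Their sizes add up to $N+n_+-n_-$, so the overlap is $\max(0,n_+-n_-)$. Subtracting the two integrals gives

$$\mathcal W=\iint\min(n_+,n_-)\,dx\,dy.\tag{B2}$$

For non-negative integers, $\min(n_+,n_-)\le n_+n_-$. An inverted pair $i\succ j$ contributes 1 to $n_+n_-$ on the rectangle $[g_j,g_i)\times[p_j,p_i)$, whose area is $w_{ij}$. Other pairs never contribute. Therefore

$$\mathcal W\le\sum_{i\succ j}w_{ij}\le\sum_{i<j}(s_i-s_j)^2\le N\|s\|^2=N\mathcal M.$$

Combining this with Eq. (8) gives $\mathcal M_{\rm proj}\ge\mathcal M_{\rm pair}\ge\mathcal W/(2N-2)$.

*Sharpness, first family.* Let one level be inverted, with weight $w$, with respect to $N-1$ levels that all have the same $g$ and $p$. Then $\mathcal W=w$ and $\mathcal M_{\rm pair}=w/2$. The Fourier basis has $P_{ij}=1/N$ and yields $(1-1/N)w$. This saturates the upper bounds in Eq. (7) and the last two inequalities in Eq. (8). The first inequality in Eq. (8) is saturated whenever there is just one inverted pair.

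*Sharpness, second family.* For $\Lambda>1$ and $j=1,\dots,N-1$, set

$$g_0=0,\quad p_0=c\Lambda^N,\qquad g_j=-\Lambda^{-j}/c,\quad p_j=c(\Lambda^N-\Lambda^j),\tag{B3}$$

where $c$ normalizes the populations. Then $w_{0j}=1$. For distinct $j,l\ge1$ we have $w_{jl}=2-\Lambda^{j-l}-\Lambda^{l-j}$, which is negative and tends to $-\infty$ as $\Lambda\to\infty$.

The minimizer in Eq. (4) is $s_0=1-1/N$, $s_j=-1/N$, so $\mathcal M=1-1/N$. By Eq. (B2), $\mathcal W$ is the area of the union of $N-1$ rectangles with a common corner and sides $\Lambda^{-j}/c$ and $c\Lambda^j$. This area is $1+(N-2)(1-1/\Lambda)$, which tends to $N-1$. Thus $\mathcal M/\mathcal W\to1/N$.

Finally $\mathcal M_{\rm proj}\ge\mathcal M_{\rm pair}=1/2$, and Eq. (C4) below with $m=1$ gives $\mathcal M_{\rm proj}\to1/2$. Thus $\mathcal M_{\rm proj}/\mathcal W\to1/(2N-2)$. ∎

## Appendix C: Projective measurements with a spectator

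**Statement 4.** *Equation (9) holds for all $m\ge1$ whenever $[\rho,G]=0$. The infimum of $\mathcal M_m/\mathcal M$ over all dimensions and all such pairs with $\mathcal M>0$ is at most $m/(m+1)$.*

### Proof of Statement 4

With the spectator, each level $i$ becomes $m$ copies with eigenvalues $g_i$ and $p_i/m$. Assigning $s_i/\sqrt m$ to each copy satisfies the new constraints and preserves the norm. Hence $\mathcal M_m\le\mathcal M$ by Statement 1.

*Construction.* Distribute the $m$ copies of each level with $r_v>0$ among the edges of $F$ that meet it. Suppose the edge $e=\{u,v\}$ receives $A$ copies of $u$ and $B$ copies of $v$. We measure these $A+B$ states in a Fourier basis, so that all transition probabilities among them equal $1/(A+B)$. Copies of levels with $r_v=0$ are measured in the eigenbasis.

By Eqs. (3) and (A4), the edge yields

$$\frac1m\frac{AB}{A+B}(r_u+r_v)^2=\frac{Ar_u^2+Br_v^2-L_e}m,\qquad L_e=\frac{(Ar_u-Br_v)^2}{A+B}.$$

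If $A=B=0$, the yield and $L_e$ are zero. Summing over the edges,

$$Y=\mathcal M-\frac1m\sum_eL_e.\tag{C1}$$

It suffices to find a distribution with $\sum_eL_e\le\frac54\sum_vr_v^2$.

Choose a root in each tree of $F$. For a non-root level $v$, let $u$ be its parent, $e=\{u,v\}$, and let $T_v$ consist of $v$ and its descendants.

*Claim.* For every integer $A\in[0,m]$ of copies of $u$ given to $e$, the copies of the levels in $T_v$ can be distributed so that the total $L$ of $e$ and of all edges below $v$ is at most

$$\frac54\sum_{x\in T_v}r_x^2+\frac{(Ar_u-mf_e)^2}m.\tag{C2}$$

We argue by induction from the leaves. If $v$ is a leaf, then $f_e=r_v$. Taking $B=m$ gives $L_e=(Ar_u-mf_e)^2/(A+m)$, as required.

Otherwise, let $c$ label the edges from $v$ to its children, and put

$$b=\frac{mf_e}{r_v}\in(0,m),\qquad t=\frac{Ar_u}{r_v},\qquad q_c=\frac{f_c}{r_v-f_e},\qquad\kappa=\sum_cq_c^2\le1.$$

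By Eq. (A4), $\sum_cq_c=1$ and $mf_c=r_v(m-b)q_c$. The last term of Eq. (C2) equals $r_v^2(t-b)^2/m$.

Give $B$ copies of $v$ to $e$. Send each of the other $m-B$ copies independently to edge $c$ with probability $q_c$. The resulting numbers $A_c$ are binomial, so for fixed $B$

$$\mathbb E\sum_c(A_cr_v-mf_c)^2=r_v^2\big[\kappa(B-b)^2+(1-\kappa)(m-B)\big].$$

Now apply the claim to each child. The expected total $L$ is at most $\frac54\sum_{x\in T_v\setminus\{v\}}r_x^2$ plus

$$r_v^2\;\mathbb E\Big[\frac{(t-B)^2}{A+B}+\frac{\kappa(B-b)^2+(1-\kappa)(m-B)}m\Big].\tag{C3}$$

There are two cases.

1. If $t\ge m$, take $B=m$. The bracket is at most $[(t-m)^2+(m-b)^2]/m\le(t-b)^2/m$.
2. If $t<m$, let $B$ be $\lfloor t\rfloor$ or $\lceil t\rceil$ at random, with mean $t$. Its variance is at most $1/4$. The first term then has mean at most $1/4$, and it vanishes if $A=0$, since then $t=B=0$. The second term has mean at most $\{\kappa[(t-b)^2+\frac14]+(1-\kappa)m\}/m\le(t-b)^2/m+1$.

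In both cases Eq. (C3) is at most $\frac54r_v^2+r_v^2(t-b)^2/m$. Some realization does no worse than the mean, which proves the claim.

At a root $u$, send each of its $m$ copies independently to the edge $e\ni u$ with probability $f_e/r_u$. Then $\mathbb E\sum_e(A_er_u-mf_e)^2\le mr_u^2$. Together with Eq. (C2), this gives a distribution with $\sum_eL_e\le\frac54\sum_vr_v^2$. Equation (9) follows from Eq. (C1).

*Limitation.* Consider the family (B3). Let $\mathcal H_j$ be the span of the copies of level $j$, and let $\alpha_{kj}$ be the weight of the $k$th basis vector on $\mathcal H_j$. Then

$$Y=\frac1m\sum_k\Big[\alpha_{k0}(1-\alpha_{k0})+\sum_{1\le j<l}w_{jl}\,\alpha_{kj}\alpha_{kl}\Big].$$

The first terms contribute at most 1, and an optimal basis has $Y\ge0$. Hence for optimal bases $\alpha_{kj}\alpha_{kl}\to0$ as $\Lambda\to\infty$, for all $1\le j<l$.

Choose a sequence along which $\mathcal M_m$ tends to its upper limit and the optimal bases converge. Each vector of the limiting basis lies in $\mathcal H_0\oplus\mathcal H_j$ for some $j\ge1$. Assign it to one such $j$.

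The space $\mathcal H_j$ is orthogonal to all vectors of the other groups. Group $j$ therefore spans $\mathcal H_j\oplus V_j$ for some $V_j\subseteq\mathcal H_0$. Writing $A_j=\dim V_j$, we have $\sum_jA_j=m$. The group has $m+A_j$ vectors, whose weights $\alpha_{k0}$ sum to $A_j$. By concavity, and since $A_j$ is an integer,

$$\sum_{k\in\text{group }j}\alpha_{k0}(1-\alpha_{k0})\le\frac{A_jm}{A_j+m}\le\frac{A_jm}{m+1}.$$

The terms with $w_{jl}$ are non-positive and can be dropped. Summing over the groups gives

$$\limsup_{\Lambda\to\infty}\mathcal M_m\le\frac m{m+1}.\tag{C4}$$

Since $\mathcal M=1-1/N$ for this family, letting $N\to\infty$ completes the proof. ∎

## Appendix D: When projective measurements are optimal

**Statement 5.** *(i) A pair basis built on inverted pairs attains $\mathcal M$ if and only if the constraints of Eq. (4) are satisfied by the vector $\tilde s$ with $\tilde s_i=-\tilde s_j=\tau_{ij}/2$ on its pairs $i\succ j$ and zero elsewhere.*

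*(ii) Suppose that no line of positive slope contains the points $(g_i,p_i)$ of three levels, with coincident points counted separately. Then $\mathcal M_{\rm proj}=\mathcal M$ if and only if $\mathcal M_{\rm pair}=\mathcal M$.*

### Proof of Statement 5

(i) The pair basis yields $\|\tilde s\|^2$, so it is optimal if $\tilde s$ satisfies the constraints. Conversely, summing over its pairs gives

$$\|s\|^2\ge\sum(s_i^2+s_j^2)\ge\frac12\sum\tau_{ij}^2=\|\tilde s\|^2,$$

and equality forces $s=\tilde s$.

(ii) One direction follows from Eq. (8). For the other, let a basis $\{|\psi_k\rangle\}$ attain $\mathcal M$. Equality in Eq. (A2) has two consequences:

- $w_{ij}=(s_i-s_j)^2$ whenever $i$ and $j$ both lie in the support of one basis vector;
- $\sum_is_i|\langle i|\psi_k\rangle|^2=0$ for every $k$, since $s^TPs$ is the sum of the squares of these numbers.

Suppose that the support of $|\psi_k\rangle$ contains a level $i$ with $s_i\ne0$. It then contains a level $j$ with $s_j$ of the opposite sign, and $w_{ij}>0$. The points of $i$ and $j$ thus span a line of positive slope.

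Suppose that the support contains a third level $l$. Let $(x,y,\sigma)$ and $(x',y',\sigma')$ be the differences of $(g,p,s)$ for the pairs $(i,l)$ and $(j,l)$. The three equalities for $w$ give $xy=\sigma^2$, $x'y'=\sigma'^2$ and $xy'+x'y=2\sigma\sigma'$. Hence $(xy'-x'y)^2=0$. The three points are collinear, contrary to the assumption.

The support is therefore $\{i,j\}$. Vectors with supports $\{i,j\}$ and $\{i,j'\}$, $j\ne j'$, cannot be orthogonal. So the levels with $s_i\neq0$ form disjoint pairs. Each pair supports two basis vectors, whence $P_{ij}\le1/2$. Any other pair with $P_{ij}>0$ has $s_i=s_j=0$ and so $w_{ij}=0$. Thus $\mathcal M\le\mathcal M_{\rm pair}$. ∎

## Appendix E: Examples

In $|a,b\rangle$ the first label refers to the hot part. Labels increase with energy, $p_{ab}$ denotes the population, and $\theta_n=\beta_n\hbar\omega_n$.

### Two qubits

For $G=H_2$ and $\theta_2<\theta_1$, the only inverted pair is $|0,1\rangle\succ|1,0\rangle$. For $G=H$, $\omega_2<\omega_1$ and $\theta_1<\theta_2$, the only one is $|1,0\rangle\succ|0,1\rangle$. In both cases $s=\pm\tau/2$ on that pair and vanishes elsewhere, and Eq. (A5) is the singlet-triplet measurement. The basis of Ref. [3] is thus optimal among all bare measurements.

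### A degenerate qudit and a qubit

Let the hot part have one ground state and $d-1$ excited states at energy $\hbar\omega_1$. Take $G=H_2$ and $\theta_2<\theta_1$. The inverted pairs are $|0,1\rangle\succ|a,0\rangle$ for $a\ge1$, all with the same weight $w$. Equation (B2) gives $\mathcal W=w$.

Measure these $d$ states in a Fourier basis and all others in the energy basis. The yield is $(1-1/d)w$, which equals $\mathcal M$ by Eq. (4). Each quantum $\hbar\omega_2$ removed from the qubit puts $\hbar\omega_1$ into the qudit. The efficiency is therefore $\omega_2/(\omega_1-\omega_2)$, the same as for the optimal transposition.

### A three-level basis

For three levels $|c\rangle,|1\rangle,|2\rangle$ and $0\le t\le1$, consider the orthonormal vectors

$$\sqrt{1-t}\,|1\rangle+\sqrt t\,|c\rangle,\qquad\frac{\sqrt t\,|1\rangle-\sqrt{1-t}\,|c\rangle\pm|2\rangle}{\sqrt2}.\tag{E1}$$

They give $P_{c1}=\frac32t(1-t)$, $P_{c2}=(1-t)/2$ and $P_{12}=t/2$. Their yield is

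$$\frac{w_{c2}}2+\frac t2\,\delta-\frac32t^2w_{c1},\qquad\delta=3w_{c1}+w_{12}-w_{c2}.$$

At $t=0$ this is the pair basis on $\{c,2\}$. If $0<\delta\le6w_{c1}$, the choice $t=\delta/(6w_{c1})$ improves on it by $\delta^2/(24w_{c1})$.

For instance, take a qutrit with energies $0,\epsilon,2\epsilon$, prepared in its top state $|c\rangle$, with $|1\rangle$ the middle level. The choice $t=1/6$ extracts $25\epsilon/24$. This exceeds the value $\mathcal W/2=\epsilon$ reported for this state in Ref. [4].

The error in the arguments of Refs. [3,4] can be located. They expand the transition matrix over pairs of permutations $(\sigma_i,\sigma_j)$, and assume that only pairs containing the identity lower the energy. Each term depends only on $\sigma_i^T\sigma_j$, so many of the discarded terms lower it just as much.

### A qutrit and a qubit

Take $G=H_2$, and assume $p_{01}>p_{10}>p_{20}\ge p_{11}$. The inverted pairs are then the two named above Eq. (10), with $w_a=\hbar\omega_2(p_{01}-p_{a0})$. An example has qutrit populations $(10,4,3)/17$ and qubit populations $(2,1)/3$, for which $w_2=2w_1$. These are Gibbs populations at any given $\beta_1<\beta_2$, for suitable level spacings.

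Clearly $\mathcal M_{\rm pair}=w_2/2$, and Eq. (B2) gives $\mathcal W=w_2$. Use Eq. (E1) with $|c\rangle=|0,1\rangle$, $|1\rangle=|1,0\rangle$ and $|2\rangle=|2,0\rangle$. Here $w_{12}=0$, so $\delta=3w_1-w_2$, which gives the lower bound on $\mathcal M_{\rm proj}$ in Eq. (10).

Let $\tau_a=\sqrt{w_a}$. For $2\tau_1\ge\tau_2$, the minimizer of Eq. (4) is $s_c=(\tau_1+\tau_2)/3$ and $s_a=s_c-\tau_a$. Hence

$$\mathcal M=\tfrac23(w_1+w_2-\tau_1\tau_2)=\tfrac12w_2+\tfrac16(2\tau_1-\tau_2)^2.$$

The six points $(g_i,p_i)$ are distinct and lie on two vertical lines, so Statement 5(ii) applies. Since $\mathcal M_{\rm pair}<\mathcal M$ for $w_1>w_2/3$, it gives $\mathcal M_{\rm proj}<\mathcal M$. This proves Eq. (10).

### Two equally spaced qutrits

Take $G=H$, with $1<\omega_1/\omega_2\le2$ and $1<\theta_2/\theta_1\le2$. A level with larger $a+b$ then never has lower energy or higher population. Within each sector of fixed $a+b$, both energy and population increase with $a$. The SWAP gate therefore extracts the ergotropy, and the pair basis on $\{|a,b\rangle,|b,a\rangle\}$ yields $\mathcal M_{\rm pair}=\mathcal W/2$.

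In the sector $a+b=2$, replace this basis by Eq. (E1), with $|c\rangle=|2,0\rangle$, $|1\rangle=|1,1\rangle$ and $|2\rangle=|0,2\rangle$. Let $\gamma=e^{\theta_2-\theta_1}>1$. In units of $\hbar(\omega_1-\omega_2)p_{02}$,

$$w_{c1}=\gamma^2-\gamma,\qquad w_{12}=\gamma-1,\qquad w_{c2}=2(\gamma^2-1).$$

Thus $\delta=(\gamma-1)^2>0$, and

$$\mathcal M_{\rm proj}\ \ge\ \frac{\mathcal W}2+\hbar(\omega_1-\omega_2)\,p_{02}\,\frac{(\gamma-1)^3}{24\gamma}\ >\ \mathcal M_{\rm pair}$$

throughout this range of parameters.
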